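\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{xspace}

\newtheorem{mydef}{Definition}
\newtheorem{mylemma}{Lemma}
\newtheorem{mytheorem}{Theorem}
\newtheorem{myremark}{Remark}

\let\le=\leqslant
\let\ge=\geqslant
\newcommand{\defAs}{\coloneqq}
\newcommand{\pow}[1]{\mathrm{pow}(#1)}
\newcommand{\HF}{\textnormal{\textsf{HF}}\xspace}
\newcommand{\MLS}{\textnormal{\textsf{MLS}}\xspace}
\newcommand{\NP}{\textnormal{\textsf{NP}}\xspace}
\newcommand{\NEXP}{\textnormal{\textsf{NEXPTIME}}\xspace}
\newcommand{\coNEXP}{\textnormal{\textsf{coNEXPTIME}}\xspace}
\newcommand{\BSTuC}{\textnormal{\textsf{BST}}\ensuremath{\otimes}\xspace}
\newcommand{\Places}{\mathcal{P}}
\newcommand{\Tg}{\mathcal{T}}
\newcommand{\FF}{\mathfrak{F}}

\begin{document}

\title{A short proof of decidability for\\ Boolean set theory with the unordered\\ Cartesian product operator}
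\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Cantone and Ursino proved that the ordinary, the finite, and the hereditarily finite satisfiability problems for Boolean set theory with the unordered Cartesian product operator (\BSTuC) are in \NEXP, and that the last two coincide. We give a short, self-contained proof of these results.

In place of their construction process, we colour the hereditarily finite sets in a single pass, handing out the admissible colours in rotation. To get a finite model, we stop the rotation once every colour has appeared. The argument applies directly to arbitrary formulae and needs no cardinality estimate.
\end{abstract}

\section*{Introduction}
Computable Set Theory \cite{CFO89} began with the decision procedure for multilevel syllogistic, \MLS \cite{FOS80}. Among the operators that one may add to \MLS, the Cartesian product has proved particularly troublesome: once cardinalities can also be compared, it allows one to encode Hilbert's tenth problem \cite{CCP90}.

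Cantone and Ursino \cite{CU21,CU24} studied the quantifier-free fragment \BSTuC, which has no membership predicate and comprises the Boolean set operators and the \emph{unordered Cartesian product}
\[
s \otimes t \defAs \big\{ \{a,b\} \mid a \in s,\ b \in t \big\}.
\]
They showed that its satisfiability problem (s.p., for short) and its finite s.p.\ are in \NEXP, and that every finitely satisfiable formula has a hereditarily finite model. Cantone and Maugeri \cite{CM23} then identified \NP-complete subfragments. Recently, Cantone and Ursino \cite{CU26} proved that the \NEXP bounds are optimal and extended them to the ordered product. For the upper bounds on \BSTuC, that paper relies on \cite{CU24}.

The proof in \cite{CU21} reduces formulae to normalized conjunctions and describes their models by \emph{$\otimes$-graphs}. Its main step turns such a graph back into a model by growing a family of blocks. An initialization phase makes all blocks nonempty, by means of a lower bound on their cardinalities that is propagated along the graph. A stabilization phase then distributes the missing pairs, under a fairness condition and with a passage to the limit. The blocks must be shown to stay disjoint throughout. Finite models call for a second schedule, with its own termination proof.

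\smallskip

In this paper we prove the same results without growing anything. We fix the universe in advance, namely the set \HF of the hereditarily finite sets, and colour each of its members once. A colour tells to which variables a set belongs, and the colours admissible for $\{a,b\}$ depend only on those of $a$ and $b$. Blocks are then colour classes, so they are disjoint and no pair is ever missing. Two points remain, and each takes one paragraph.
\begin{enumerate}[label=-]
\item \emph{Every colour must be used.} It suffices to hand out the admissible colours in rotation (Lemma~\ref{le:rotation}).
\item \emph{For a finite model, almost all sets must belong to no variable.} It suffices to stop the rotation once every colour has appeared, and to choose the greatest admissible colour from then on (Lemma~\ref{le:stop}).
\end{enumerate}

Several ingredients come from earlier work. Our conditions of accessibility and orderedness are those of \cite{CU21}, restated for membership types. The rank arguments for their necessity and the choice of a greatest target are also found there. For the ordered product, \cite{CU26} observes that the targets are determined by the set of membership types, and that values of rank at most $\omega$ suffice. Viewing a solution as a labelling of all ground terms is standard in the theory of set constraints \cite{AKVW93,GTT93}. There, making prescribed labels occur is the hard part of handling negative constraints \cite{AKW95,Ste94}. Our contribution is the rotation argument and its truncation, which exploit the infinite supply of sets that are not pairs. No result from these papers is used in the proofs of our theorems.

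\smallskip
\centerline{\rule{5cm}{0.4pt}}
\smallskip

Section~\ref{se:fragment} presents \BSTuC and reduces truth to membership types. Sections~\ref{se:ordinary} and~\ref{se:finite} solve the ordinary and the (hereditarily) finite s.p., respectively, and this completes the proof. For comparison with \cite{CU21}, Section~\ref{se:graphs} deduces the characterizations by $\otimes$-graphs. Section~\ref{se:conclusions} contains some final comments.

\section{The fragment \BSTuC}\label{se:fragment}
A \BSTuC-formula is a propositional combination of atoms
\[
x = y \cup z, \quad x = y \cap z, \quad x = y \setminus z, \quad x = y \otimes z, \quad x \subseteq y, \quad x = y,
\]
where $x,y,z$ are set variables. Throughout, $\Phi$ is a fixed formula, $V$ is the set of its variables, $P$ is the set of the \textsc{product terms} $y \otimes z$ occurring in it, and $E \defAs V \cup P$.

\subsection{Semantics of \BSTuC}
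We work in the universe of the well-founded sets. We write $\mathcal{V}_N$ for the finite set of all sets of rank less than $N$, where $N < \omega$, so that $\HF = \bigcup_{N<\omega} \mathcal{V}_N$. A \textsc{pair} is a set of the form $\{a,b\}$, possibly with $a=b$.

A \textsc{set assignment} $M$ gives a set $Mx$ to each $x \in V$, and extends to terms in the natural way. In particular, $M(y \otimes z) = My \otimes Mz$. It is a \textsc{model} of $\Phi$, written $M \models \Phi$, if it makes $\Phi$ true. It is \textsc{finite} if every $Mx$ is finite, and \textsc{hereditarily finite} if every $Mx$ belongs to \HF. The ordinary, finite, and hereditarily finite s.p.\ ask whether $\Phi$ has a model of the respective kind.

\subsection{Satisfiability by types}
A \textsc{type} is a subset of $E$, and a \textsc{family} is a set of types that contains the empty type $\emptyset$. Given a set assignment $M$, the type of an arbitrary set $s$ is
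\[
\tau(s) \defAs \{ e \in E \mid s \in Me \}.
\]
The \textsc{spectrum} of $M$ is the set of all types $\tau(s)$. It is a family, since some set lies outside all the $Me$.

For a family $T$ and $e \in E$, put $T_e \defAs \{t \in T \mid e \in t\}$. We write $T \models \Phi$ if $\Phi$ is true when each $e \in E$ is read as $T_e$. Here product terms are treated just like variables: the atom $x = y \otimes z$ is read as $T_x = T_{y \otimes z}$.

\begin{mylemma}\label{le:truth}
If $T$ is the spectrum of $M$, then $M \models \Phi$ if and only if $T \models \Phi$.
\end{mylemma}
\begin{proof}
We have $Me = \tau^{-1}[T_e]$ for all $e \in E$. Inverse images commute with $\cup$, $\cap$, $\setminus$ and, as $\tau$ is onto $T$, they preserve and reflect $\subseteq$ and $=$. So each atom has the same truth value in both readings.
\end{proof}

It remains to find out which families are spectra. For types $p$ and $q$, let
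\[
p * q \defAs \{\, y \otimes z \in P \mid (y \in p \text{ and } z \in q) \text{ or } (y \in q \text{ and } z \in p) \,\}.
\]
By the definition of $\otimes$, under every set assignment we have
\begin{equation}\label{eq:product}
\tau(s) \cap P =
\begin{cases}
\tau(a) * \tau(b) & \text{if } s = \{a,b\},\\
\emptyset & \text{if $s$ is not a pair.}
\end{cases}
\end{equation}
Accordingly, given a family $T$, we define the set of \textsc{targets} of $p,q \in T$ as
\[
R(p,q) \defAs \{ r \in T \mid r \cap P = p * q \}.
\]
Note that $R(p,q) = R(q,p)$. Also, since $p * \emptyset = \emptyset$,
\begin{equation}\label{eq:zero}
\emptyset \in R(p,\emptyset) \qquad \text{for all } p \in T.
\end{equation}

\section{The ordinary satisfiability problem for \BSTuC}\label{se:ordinary}

\subsection{Closed and accessible families}

\begin{mydef}\rm
A family $T$ is \textsc{closed} if $R(p,q) \neq \emptyset$ for all $p,q \in T$. It is \textsc{accessible} if it has a total order $<$ such that every nonempty $r \in T$ belongs to $R(p,q)$ for some $p,q < r$.
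\end{mydef}

\begin{mylemma}\label{le:necessary}
The spectrum of a set assignment is closed and accessible.
\end{mylemma}
\begin{proof}
By \eqref{eq:product}, $\tau(\{a,b\}) \in R(\tau(a),\tau(b))$ for all $a$ and $b$, so the spectrum is closed. Put $\emptyset$ first, and order its other types by the \emph{least} rank of a set of that type, breaking ties arbitrarily. Let $s$ have least rank among the sets of type $r \neq \emptyset$. If $s = \{a,b\}$, then $r \in R(\tau(a),\tau(b))$ and $\tau(a),\tau(b) < r$. If $s$ is not a pair, then $r \in R(\emptyset,\emptyset)$.
\end{proof}

\subsection{Colouring the hereditarily finite sets}

\begin{mydef}\rm
Let $T$ be a family. A \textsc{colouring} is a map $c \colon \HF \to T$ such that, for each $s \in \HF$, the colour $c(s)$ belongs to the \textsc{list}
\[
L_c(s) \defAs
\begin{cases}
R(c(a),c(b)) & \text{if } s = \{a,b\},\\
R(\emptyset,\emptyset) & \text{if $s$ is not a pair.}
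\end{cases}
\]
The set assignment $M_c$ is defined by $M_c\,x \defAs \{ s \in \HF \mid x \in c(s) \}$, for $x \in V$.
\end{mydef}

\begin{mylemma}\label{le:colouring}
If a colouring $c$ is onto $T$, then $T$ is the spectrum of $M_c$.
\end{mylemma}
\begin{proof}
Every $M_c\,e$, with $e \in E$, is a subset of \HF, so the sets outside \HF have type $\emptyset$. It is therefore enough to show that $\tau(s) = c(s)$ for $s \in \HF$. These two types contain the same variables, by the definition of $M_c$. They also contain the same product terms. Indeed, $p * q$ depends only on the variables in $p$ and $q$, so for $s = \{a,b\}$ equation \eqref{eq:product} gives
\[
\tau(s) \cap P = \tau(a) * \tau(b) = c(a) * c(b) = c(s) \cap P,
\]
while if $s$ is not a pair neither type meets $P$.
\end{proof}

\begin{mylemma}[Rotation]\label{le:rotation}
Every closed and accessible family $T$ has a colouring onto $T$.
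\end{mylemma}
\begin{proof}
Enumerate \HF as $s_0,s_1,\ldots$ by nondecreasing rank, and colour the sets in this order. When $s$ is reached, its members are already coloured, so its list $L$ is known, and it is nonempty because $T$ is closed. Let the sets with list $L$ receive the colours of $L$ in rotation. That is, fix an enumeration $r_0,\ldots,r_{k-1}$ of each possible list $L$, and give the colour $r_{j \bmod k}$ to the $j$-th set whose list is $L$. Thus, if infinitely many sets have list $L$, then every colour in $L$ is used infinitely often.

We show by induction along $<$ that every $r \in T$ is used infinitely often. The colour $\emptyset$ belongs to $R(\emptyset,\emptyset)$, which is the list of the infinitely many members of \HF that are not pairs. A colour $r \neq \emptyset$ belongs to $R(p,q)$ for some $p,q < r$. This is the list of all the pairs $\{a,b\}$ with $c(a) = p$ and $c(b) = q$, and by the inductive hypothesis there are infinitely many of them.
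\end{proof}

Lemmas~\ref{le:truth}--\ref{le:rotation} together give:

\begin{mytheorem}\label{th:ordinary}
A \BSTuC-formula $\Phi$ is satisfiable if and only if $T \models \Phi$ for some closed and accessible family $T$.
\end{mytheorem}

This yields the following nondeterministic test.

\begin{quote}\small
\textbf{procedure} \textsf{satisfiability-test}$(\Phi)$;
\begin{enumerate}[label={\footnotesize\arabic*.},nosep]
\item guess a family $T$ and a total order $<$ on it;
\item for all $p,q \in T$, guess a member of $R(p,q)$;
\item for each nonempty $r \in T$, guess $p,q < r$ such that $r \in R(p,q)$;
\item \textbf{accept} if all the guesses are correct and $T \models \Phi$;
\end{enumerate}
\textbf{end procedure};
\end{quote}

Let $|\Phi|$ be the length of $\Phi$. On a random access machine, the test takes time $|T|^2 \cdot |\Phi|^{\mathcal{O}(1)}$. Since $|T| \le 2^{|E|} \le 2^{|\Phi|}$, we obtain:

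\begin{mytheorem}\label{th:ordinaryNEXP}
The s.p.\ for \BSTuC-formulae is in \NEXP.
\end{mytheorem}

\section{The finite and the hereditarily finite satisfiability problems for \BSTuC}\label{se:finite}

Accessibility reflects the order in which types first appear. In a finite model each nonempty type also has a last appearance, and this gives a second order.

\begin{mydef}\rm
A family $T$ is \textsc{ordered} if it has a total order $\prec$ such that, for all nonempty $p,q \in T$, some $r \in R(p,q)$ satisfies $p,q \prec r$.
\end{mydef}

In such an order no nonempty type is the greatest, so $\emptyset$ is the greatest.

\begin{mylemma}\label{le:necessaryFinite}
The spectrum of a finite set assignment is ordered.
\end{mylemma}
\begin{proof}
All the sets $Me$, with $e \in E$, are finite, so only finitely many sets have a nonempty type. Put $\emptyset$ last, and order the other types of the spectrum by the \emph{greatest} rank of a set of that type, breaking ties arbitrarily. Given nonempty $p$ and $q$, choose $a$ and $b$ of greatest rank among the sets of type $p$ and $q$, respectively. Then $r \defAs \tau(\{a,b\})$ belongs to $R(p,q)$. Moreover $p,q \prec r$, since $\{a,b\}$ has greater rank than $a$ and $b$.
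\end{proof}

\begin{mylemma}[Stopping the rotation]\label{le:stop}
Every closed, accessible, and ordered family $T$ is the spectrum of a hereditarily finite set assignment.
\end{mylemma}
\begin{proof}
Take the colouring of Lemma~\ref{le:rotation}, and choose $N$ such that every colour occurs in $\mathcal{V}_N$. Keep the colours on $\mathcal{V}_N$, and recolour the other sets, by recursion on rank, according to the rule
\[
c(s) \defAs \max_{\prec} L_c(s).
\]
The lists are nonempty, and those of the sets in $\mathcal{V}_N$ have not changed. So $c$ is again a colouring onto $T$, and $T$ is the spectrum of $M_c$ by Lemma~\ref{le:colouring}.

Suppose that $s \notin \mathcal{V}_N$ has colour $r \neq \emptyset$. As $\emptyset$ is the greatest colour, $\emptyset \notin L_c(s)$. By \eqref{eq:zero}, $s$ must be a pair $\{a,b\}$ with $c(a)$ and $c(b)$ nonempty. Since $r$ is the greatest member of $R(c(a),c(b))$, we get $c(a),c(b) \prec r$. Hence, for every colour $r \neq \emptyset$,
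\[
c^{-1}(r) \subseteq \mathcal{V}_N \cup (B_r \otimes B_r), \qquad \text{where } B_r \defAs \bigcup_{p \prec r} c^{-1}(p).
\]
By induction along $\prec$, the set $c^{-1}(r)$ is finite for every $r \neq \emptyset$. Thus each $M_c\,x$ is a finite subset of \HF, and so a member of \HF.
\end{proof}

From Lemmas~\ref{le:truth}, \ref{le:necessary}, \ref{le:necessaryFinite}, and~\ref{le:stop} we get:

\begin{mytheorem}\label{th:finite}
For every \BSTuC-formula $\Phi$, the following are equivalent:
\begin{enumerate}[label=(\roman*),nosep]
\item $\Phi$ has a finite model;
\item $\Phi$ has a hereditarily finite model;
\item $T \models \Phi$ for some closed, accessible, and ordered family $T$.
\end{enumerate}
\end{mytheorem}

To test (iii), let \textsf{satisfiability-test} also guess $\prec$, and require in line~2 that the guessed target follow $p$ and $q$ in this order whenever both are nonempty. The time bound is the same, whence:

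\begin{mytheorem}\label{th:finiteNEXP}
The finite and the hereditarily finite s.p.\ for \BSTuC-formulae coincide and are in \NEXP.
\end{mytheorem}

\begin{myremark}\label{re:size}\rm
A \textsc{normalized conjunction} is a conjunction of literals of the forms $x = y \cup z$, $x = y \setminus z$, $x = y \otimes z$, and $x \neq y$. If $\Phi$ is one, with $n$ variables, and $T \models \Phi$, then each type in $T$ is determined by the variables it contains, because each product term is equated to a variable. So $|T| \le 2^n$, and both tests run in nondeterministic time $4^n \cdot |\Phi|^{\mathcal{O}(1)}$. When no literal is repeated, $|\Phi|$ is polynomial in $n$, and this is within the $\mathcal{O}(8^n)$ bound of \cite{CU21}.
\end{myremark}

\section{The characterizations by $\otimes$-graphs}\label{se:graphs}

The results of \cite{CU21} are also stated in terms of graphs. We now recover those statements by a change of notation. Nothing above depends on this section.

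A \textsc{$\otimes$-graph} is specified by a finite set $\Places$ of \textsc{places}, disjoint from the set $\Places \otimes \Places$ of \textsc{nodes}, and by a set $\Tg(A) \subseteq \Places$ of targets for each node $A$. A \textsc{source} is a place that is a target of no node. The graph is \textsc{accessible} if its places can be listed so that each one is a source or a target of a node made of earlier places. It is \textsc{ordered} if, for some total order on $\Places$, the place $\max A$ strictly precedes $\max \Tg(A)$ whenever $\Tg(A) \neq \emptyset$. It \textsc{fulfills} a normalized conjunction $\Phi$ if there is a map $\FF \colon V \to \pow{\Places}$ that satisfies the conjuncts not involving $\otimes$ and is such that, for each conjunct $x = y \otimes z$:
\begin{enumerate}[label=(c$_{\arabic*}$),nosep]
\item\label{c1} each node in $\FF(y) \otimes \FF(z)$ has a target, and all its targets are in $\FF(x)$;
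\item\label{c2} each place in $\FF(x)$ is a target of a node in $\FF(y) \otimes \FF(z)$;
\item\label{c3} no node outside $\FF(y) \otimes \FF(z)$ has a target in $\FF(x)$.
\end{enumerate}

\begin{mytheorem}
A normalized conjunction $\Phi$ with $n$ variables is satisfiable (resp., finitely or hereditarily finitely satisfiable) if and only if it is fulfilled by an accessible (resp., accessible and ordered) $\otimes$-graph with at most $2^n - 1$ places.
\end{mytheorem}
\begin{proof}
By Theorems~\ref{th:ordinary} and~\ref{th:finite}, it is enough to translate families into graphs and back.

Let $T \models \Phi$ be closed and accessible. Take as places (copies of) the nonempty types in $T$. By Remark~\ref{re:size}, there are at most $2^n-1$ of them.\footnote{If $T = \{\emptyset\}$, one may instead take a single source and let all the values of $\FF$ be empty.} Put $\FF(x) \defAs T_x$, which satisfies the conjuncts not involving $\otimes$. Let $\Tg(\{p,q\})$ be $R(p,q)$ if $p * q \neq \emptyset$, and empty otherwise. For a conjunct $x = y \otimes z$ we have
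\[
r \in \FF(x) \iff y \otimes z \in r, \qquad \{p,q\} \in \FF(y) \otimes \FF(z) \iff y \otimes z \in p * q.
\]
Since $T$ is closed, \ref{c1} and \ref{c3} follow. A place disjoint from $P$ is a source. Any other place $r$ lies in some $R(p,q)$ with $p,q < r$ and $p * q \neq \emptyset$, so it is a target of the node $\{p,q\}$. This gives accessibility and, together with \ref{c3}, also \ref{c2}. If $T$ is ordered by $\prec$, so is the graph.

Conversely, let an accessible graph fulfill $\Phi$ via $\FF$. For a conjunct $x = y \otimes z$, conditions \ref{c1}--\ref{c3} show that no source is in $\FF(x)$, and that a target of a node $A$ is in $\FF(x)$ exactly when $A \in \FF(y) \otimes \FF(z)$. Hence $\FF(x)$ depends only on the term $y \otimes z$. Give each place $r$ the type $t_r$ consisting of the variables $x$ with $r \in \FF(x)$ and of the product terms equated to them in $\Phi$. Then $T \defAs \{\emptyset\} \cup \{t_r \mid r \in \Places\}$ satisfies $\Phi$, and
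\begin{enumerate}[label=-,nosep]
\item $t_r \in R(\emptyset,\emptyset)$ if $r$ is a source;
\item $t_r \in R(t_p,t_q)$ if $r$ is a target of $\{p,q\}$;
\item $\emptyset \in R(t_p,t_q)$ if $\{p,q\}$ has no target, by \ref{c1}.
\end{enumerate}
With \eqref{eq:zero}, this shows that $T$ is closed. To see that it is accessible, put $\emptyset$ first and order the other types by their first place in the accessibility listing. If the graph is ordered, put $\emptyset$ last and order the other types by their greatest place. Applying the last two items to the greatest places $p,q$ of two nonempty types, and to the greatest target of $\{p,q\}$ if there is one, shows that $T$ is ordered.
\end{proof}

\section{Concluding remarks}\label{se:conclusions}
Sections~\ref{se:fragment}--\ref{se:finite} use little about pairs: a pair determines its components and has greater rank than they do, a pair is in \HF exactly when its components are, and infinitely many members of \HF are not pairs. Kuratowski's ordered pairs have the same properties. So the upper bounds of \cite{CU26} for the ordered product follow from the same argument, with $p * q \defAs \{ y \times z \in P \mid y \in p,\ z \in q \}$. The map $R$ is then no longer symmetric, but it was enough that \eqref{eq:zero} hold in both arguments.

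Theorems~\ref{th:ordinaryNEXP} and~\ref{th:finiteNEXP} also make it decidable whether a formula \emph{forces infinite models}, that is, whether it is satisfiable but not finitely so. The closing corollary of \cite{CU21} places this problem in \NEXP. We do not claim that bound, as the problem involves the complement of the finite s.p. Indeed, if $\Psi$ forces infinite models and shares no variable with $\Phi$, then $\Phi \vee \Psi$ forces infinite models exactly when $\Phi$ has no finite model. Since the finite s.p.\ is \NEXP-hard \cite{CU26}, that bound would imply $\NEXP = \coNEXP$.

Finally, our argument does not cover the membership predicate. With membership one can force a block to be a singleton, whereas the rotation uses every colour infinitely often.

\end{document}
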